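\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\title{The number of groups in reversible coagulation-fragmentation
processes: a short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent 2020 Mathematics Subject Classification: 60F05, 60C05.

\noindent Keywords and phrases: Coagulation-fragmentation processes,
Assemblies, Central and local limit theorems, Summation by parts.

\begin{abstract}
Erlihson and Granovsky proved that the equilibrium number of groups in a
reversible coagulation-fragmentation process with parameter function
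$a_k=qk^{p-1}$, $p,q>0$, is asymptotically normal. We give a short
real-variable proof of this theorem and of its local version. A telescoping
sum expresses the point probability that governs the problem as a truncated
first moment, whose limit is given by the classical central limit theorem.
No Fourier inversion, saddle point analysis or prior estimate of the
partition function is needed.
\end{abstract}

\section{Summary.}

The aim of this note is a simple proof of the central limit theorem of
Erlihson and Granovsky \cite{EG} for the number of groups
(Theorem~\ref{clt} below). We obtain it for all $p,q>0$, with the explicit
centering and scaling of \cite{EG}, together with the local limit theorem
(Theorem~\ref{llt}). This covers Theorems 4.5, 4.6 and 4.7 of \cite{EG}.

Section 2 defines the model.

Section 3 contains two exact formulae. The first is well known and reduces
the problem to the probability that a sum $T_n$ of i.i.d.\ random variables
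equals $N$. The second is the source of the simplification. It rewrites this
probability as an expectation over the event $\{T_n>N\}$, which can be
handled by weak convergence.

In Section 4 we pass to the limit in the two formulae. The tools are the
Euler--Maclaurin formula, Lyapunov's theorem and the normal approximation to
the Poisson law. No result of \cite{EG} is used.

Section 5 compares the argument with earlier proofs, credits the ideas behind
it and gives two examples.

\section{The equilibrium measure: Definition.}

Let $\Omega_N$ consist of all vectors $\eta=(n_1,\ldots,n_N)$ of nonnegative
integers with $\sum_k kn_k=N$. We think of $N$ particles that form $n_k$
groups of size $k$. Throughout the paper $p,q>0$ are fixed and
\[
 a_k=qk^{p-1},\qquad k\ge1 .
\]
Equip $\Omega_N$ with the probability measure
\begin{equation}\label{mu}
 \mu_N(\eta)=\frac1{c_N}\prod_{k=1}^N\frac{a_k^{n_k}}{n_k!},
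\end{equation}
where the normalizing constant $c_N$ is called the partition function. We
study the number of groups $\nu_N=n_1+\cdots+n_N$ under $\mu_N$.

\medskip\noindent{\bf A historical remark.}
The measure \eqref{mu} is the equilibrium of a coagulation-fragmentation
process in which the rate of merging two groups of sizes $i,j$, divided by
the rate of the reverse splitting, equals $a_{i+j}/(a_ia_j)$; see Kelly
\cite[Ch.~8]{Kel} and Durrett, Granovsky and Gueron \cite{DGG}. It is also
the law of the component counts of a random assembly. We use only the formula
\eqref{mu}.

\section{Two representations for the probability functions.}

Let $\delta>0$ be a free parameter. Put
\[
 S=\sum_{k\ge1}a_ke^{-\delta k},\qquad
 \pi_k=\frac{a_ke^{-\delta k}}{S}\quad(k\ge1),\qquad \pi_k=0\quad(k\le0).
\]
Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ with $\PP(\xi=k)=\pi_k$, let
$T_n=\xi_1+\cdots+\xi_n$, $T_0=0$, and let $X$ be Poisson with mean $S$. We
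begin with the usual representation of Khintchine--Kolchin type (cf.\
\cite{Kol} and \cite[Lemma 3.1]{EG}).

\begin{lemma}\label{rep}
For all $N\ge1$ and $n\ge0$,
\begin{equation}\label{repeq}
 c_N\,e^{-S-\delta N}\,\PP(\nu_N=n)=\PP(X=n)\,\PP(T_n=N).
\end{equation}
\end{lemma}

\begin{proof}
Classify the outcomes $(\xi_1,\ldots,\xi_n)$ by the numbers $n_k$ of entries
equal to $k$:
\[
 \PP(T_n=N)=\sum_{\eta\in\Omega_N:\ \sum n_k=n}n!\prod_{k=1}^N
 \frac{\pi_k^{n_k}}{n_k!}
 =n!\,S^{-n}e^{-\delta N}c_N\,\PP(\nu_N=n).
\]
Now multiply by $\PP(X=n)=e^{-S}S^n/n!$.
\end{proof}

For the second representation define
\[
 b_k=k\Big(1-\Big(1-\frac1k\Big)^{p}\Big),\qquad
 R_n=\sum_{i=1}^n\big(b_{\xi_i}-\EE b_{\xi}\big).
\]
The sequence $b_k$, $k\ge1$, does not depend on $\delta$, and $b_k\to p$ as
$k\to\infty$.

\begin{lemma}[Summation by parts]\label{key}
For all $N\ge1$ and $n\ge0$,
\begin{equation}\label{keyeq}
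 N\,\PP(T_n=N)=\EE\Big[\big((e^\delta-1)(T_n-\EE T_n)-e^\delta R_n\big)\,
 \one_{\{T_n>N\}}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Since $k\pi_k$ is proportional to $k^pe^{-\delta k}$ for $k\ge0$, we have
\[
 \psi(k):=\frac{(k-1)\pi_{k-1}-k\pi_k}{\pi_k}
 =ke^{\delta}\Big(1-\frac1k\Big)^p-k=(e^\delta-1)k-e^\delta b_k,
 \qquad k\ge1 .
\]
The sum $\sum_{k>j}\psi(k)\pi_k$ telescopes, so that
\begin{equation}\label{tele}
 \EE\big[\psi(\xi)\one_{\{\xi>j\}}\big]=j\pi_j
 =\EE\big[\xi\,\one_{\{\xi=j\}}\big],\qquad j\in\mathbb Z .
\end{equation}
Apply \eqref{tele} to $\xi_i$, conditionally on the other summands of $T_n$,
with $j=N-(T_n-\xi_i)$. This gives
$\EE[\psi(\xi_i)\one_{\{T_n>N\}}]=\EE[\xi_i\one_{\{T_n=N\}}]$, and adding
over $i$,
\[
 \EE\Big[\sum_{i=1}^n\psi(\xi_i)\,\one_{\{T_n>N\}}\Big]
 =\EE\big[T_n\one_{\{T_n=N\}}\big]=N\,\PP(T_n=N).
\]
Finally, \eqref{tele} with $j=0$ says that $\EE\psi(\xi)=0$. Hence
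$\sum_{i\le n}\psi(\xi_i)=(e^\delta-1)(T_n-\EE T_n)-e^\delta R_n$.
\end{proof}

\section{Limit theorems for the number of groups.}

Below, $Z$ is a standard normal variable, $\varphi$ is its density, and
$\Rightarrow$ stands for convergence in law. Constants may depend on $p$ and
$q$. We use three textbook facts; see \cite[\S\S25, 27]{Bil} for (A) and (B).
\begin{itemize}
\item[(A)] \emph{Lyapunov's theorem.} In a triangular array with i.i.d.\ rows
of growing length, suppose that the variances of the entries have a positive
limit and their third absolute moments are bounded. Then the standardized row
sums converge in law to $Z$.
\item[(B)] Random variables converging in law can be realized on one
probability space so that they converge almost surely (Skorokhod). Almost
sure convergence with bounded second moments implies convergence of the
means.
\item[(C)] If $X$ is Poisson with mean $S\to\infty$, then
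$(X-S)/\sqrt S\Rightarrow Z$. By Stirling's formula, also
$\sqrt S\,\PP(X=n)\to\varphi(s)$ whenever $(n-S)/\sqrt S\to s\in\mathbb R$.
\end{itemize}

The explicit centering comes from the following standard estimate.

\begin{lemma}\label{EM}
For each fixed $r>0$, uniformly in $\delta>0$,
\[
 \sum_{k\ge1}k^{r-1}e^{-\delta k}=\Gamma(r)\delta^{-r}+O(1).
\]
\end{lemma}

\begin{proof}
Let $f(x)=x^{r-1}e^{-\delta x}$ and fix an integer $l>r$. As $f$ and its
derivatives decay exponentially, the Euler--Maclaurin formula
\cite[\S9.5]{GKP} gives
\[
 \Big|\sum_{k\ge1}f(k)-\int_1^\infty f(x)\,dx\Big|\le
 C_l\Big(\sum_{j=0}^{l-1}|f^{(j)}(1)|+\int_1^\infty|f^{(l)}(x)|\,dx\Big),
\]
where $C_l$ depends only on $l$. By Leibniz's rule,
$f^{(j)}(x)=x^{r-1-j}P_j(\delta x)e^{-\delta x}$ for a polynomial $P_j$ not
depending on $\delta$. Thus $f^{(j)}(x)=O(x^{r-1-j})$ uniformly in $\delta$,
and the right side above is $O(1)$. It remains to note that
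$0\le\int_0^1f\le1/r$ and $\int_0^\infty f=\Gamma(r)\delta^{-r}$.
\end{proof}

From now on $N\to\infty$, and we set
\begin{equation}\label{par}
 \delta=\Big(\frac{q\Gamma(p+1)}{N}\Big)^{\frac1{p+1}},\qquad
 Q=\frac{(q\Gamma(p+1))^{\frac1{p+1}}}{p},\qquad d=\frac Q{p+1},\qquad
 m=QN^{\frac p{p+1}} .
\end{equation}
Then $\delta\to0$, $m\to\infty$, $\delta N=pm$ and $q\Gamma(p)\delta^{-p}=m$.
Lemma~\ref{EM} with $r=p,\ldots,p+3$ yields
\begin{equation}\label{mom}
 S=m+O(1),\qquad
 \EE(\delta\xi)^j=\frac{\Gamma(p+j)}{\Gamma(p)}+O\Big(\frac1m\Big),
 \quad j=1,2,3 .
\end{equation}
In particular, $\EE(\delta\xi)=p+O(1/m)$ and $\Var(\delta\xi)\to p$. Put
\[
 g_N(n)=\frac{N}{\sqrt{pm}}\;\PP(T_n=N).
\]
By Lemma~\ref{rep}, $\PP(\nu_N=n)$ is proportional to $\PP(X=n)g_N(n)$ as a
function of $n$. That is,
\begin{equation}\label{tilt}
 \PP(\nu_N=n)=\frac{\PP(X=n)\,g_N(n)}{\EE\,g_N(X)},\qquad n\ge0 .
\end{equation}

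\begin{lemma}[The local limit theorem for $T_n$]\label{local}
\leavevmode
\begin{itemize}
\item[\rm(i)] There is a constant $C$ such that $g_N(n)\le C\sqrt{n/m}$ for
all large $N$ and all $n\ge0$.
\item[\rm(ii)] If $n=n(N)$ and $(n-m)/\sqrt m\to s\in\mathbb R$, then
$g_N(n)\to\varphi(s\sqrt p)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U=\delta(T_n-\EE T_n)/\sqrt{pm}$. Dividing \eqref{keyeq} by $\sqrt{pm}$
we get
\begin{equation}\label{split}
 g_N(n)=\frac{e^\delta-1}{\delta}\,\EE\big[U\one_{\{T_n>N\}}\big]
 -\frac{e^\delta}{\sqrt{pm}}\,\EE\big[R_n\one_{\{T_n>N\}}\big].
\end{equation}
By independence,
\[
 \EE U^2=\frac nm\cdot\frac{\Var(\delta\xi)}{p},\qquad
 \EE R_n^2\le n\,\EE(b_\xi-p)^2 .
\]
Here $\EE(b_\xi-p)^2\to0$, because $b_k\to p$ while $\pi_k\le a_k/S\to0$ for
each fixed $k$. By the Cauchy--Schwarz inequality, the first term in
\eqref{split} is $O(\sqrt{n/m})$ and the second is $o(\sqrt{n/m})$, uniformly
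in $n$. This proves (i).

In case (ii) we have $n\sim m$. So the second term tends to $0$, $\EE U^2$ is
bounded, and $U\Rightarrow Z$ by \eqref{mom} and (A). The event $\{T_n>N\}$
is $\{U>t_N\}$, where
\[
 t_N=\frac{\delta N-n\,\EE(\delta\xi)}{\sqrt{pm}}
 =\frac{p(m-n)+O(1)}{\sqrt{pm}}\longrightarrow-s\sqrt p .
\]
Since $(e^\delta-1)/\delta\to1$ and $Z$ has no atoms, (B) gives
\[
 g_N(n)\longrightarrow\EE\big[Z\one_{\{Z>-s\sqrt p\}}\big]
 =\int_{-s\sqrt p}^\infty z\varphi(z)\,dz=\varphi(s\sqrt p).\qedhere
\]
\end{proof}

We now average over $X$. Let $Y=(X-m)/\sqrt m$. By (C) and \eqref{mom},
$Y\Rightarrow Z$, and by (B) we may assume that $Y\to Z$ almost surely. Then
$g_N(X)\to\varphi(Z\sqrt p)$ almost surely by Lemma~\ref{local}(ii), while
$\EE g_N(X)^2\le C^2S/m=O(1)$ by Lemma~\ref{local}(i). Hence, for every
bounded continuous function $F$,
\begin{equation}\label{avg}
 \EE\big[F(Y)g_N(X)\big]\longrightarrow\EE\big[F(Z)\varphi(Z\sqrt p)\big]
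 =\frac1{2\pi}\int_{-\infty}^\infty F(s)\,e^{-(p+1)s^2/2}\,ds .
\end{equation}
The choice $F=1$ gives
\begin{equation}\label{norm}
 \EE\,g_N(X)\longrightarrow\frac1{\sqrt{2\pi(p+1)}} .
\end{equation}
Both limit theorems now follow by substitution in \eqref{tilt}.

\begin{theorem}[The local limit theorem for $\nu_N$]\label{llt}
Let $p,q>0$, and let $Q,d$ be given by \eqref{par}. For integers
$n=QN^{\frac p{p+1}}+xN^{\frac p{2p+2}}$, uniformly for $x$ in bounded sets,
\[
 \PP(\nu_N=n)\sim\frac{N^{-\frac p{2p+2}}}{\sqrt{2\pi d}}\,
 \exp\Big(-\frac{x^2}{2d}\Big),\qquad N\to\infty .
\]
\end{theorem}

\begin{proof}
By passing to subsequences we may assume that $(n-m)/\sqrt m=x/\sqrt Q$ has a
finite limit $s$. Then \eqref{tilt}, (C), Lemma~\ref{local}(ii) and
\eqref{norm} show that
\[
 \sqrt m\;\PP(\nu_N=n)\longrightarrow
 \sqrt{2\pi(p+1)}\,\varphi(s)\varphi(s\sqrt p)
 =\sqrt{\frac{p+1}{2\pi}}\;e^{-(p+1)s^2/2}.
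\]
This is the assertion, since $m=QN^{\frac p{p+1}}$ and $d=Q/(p+1)$.
\end{proof}

\begin{theorem}[The central limit theorem for $\nu_N$]\label{clt}
Let $p,q>0$, and let $Q,d$ be given by \eqref{par}. Then
\[
 \frac{\nu_N-QN^{\frac p{p+1}}}{\sqrt d\,N^{\frac p{2p+2}}}\Rightarrow Z,
 \qquad N\to\infty .
\]
\end{theorem}

\begin{proof}
For bounded continuous $F$, \eqref{tilt}, \eqref{avg} and \eqref{norm} give
\[
 \EE F\Big(\frac{\nu_N-m}{\sqrt m}\Big)
 =\frac{\EE[F(Y)g_N(X)]}{\EE\,g_N(X)}\longrightarrow
 \sqrt{\frac{p+1}{2\pi}}\int_{-\infty}^\infty F(s)\,e^{-(p+1)s^2/2}\,ds .
\]
Thus $(\nu_N-m)/\sqrt m\Rightarrow Z/\sqrt{p+1}$, and
$m/(p+1)=dN^{\frac p{p+1}}$.
\end{proof}

\noindent{\bf Remark 1.} Both theorems hold also for $a_k=qh^kk^{p-1}$,
$h>0$, because the resulting factor $h^N$ cancels in \eqref{mu}.

\medskip\noindent{\bf Remark 2.} Each moment of $Y$ is bounded in $N$, and
$g_N(X)^2\le C^2(1+|Y|)$ for large $N$. So \eqref{avg} remains valid for
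polynomials $F$, and all moments converge in Theorem~\ref{clt}. In
particular, $\EE\nu_N=m+o(\sqrt m)$ and $\Var\nu_N\sim m/(p+1)$.

\medskip
Here is an informal explanation of why Lemma~\ref{key} suits this model. The
variable $\delta\xi$ is close in law to a gamma variable, whose density
$\gamma(x)\propto x^{p-1}e^{-x}$ satisfies $-(x\gamma(x))'=(x-p)\gamma(x)$.
Formula \eqref{tele} is the discrete form of this equation. When $n$ copies
are added, the linear factor $x$ on the left becomes the total mass, which is
\emph{constant} on the event $\{T_n=N\}$. The linear factor $x-p$ on the
right becomes the centered sum, to which Lyapunov's theorem applies.

\section{Comparison with known proofs and examples.}

The proof in \cite{EG} starts from \eqref{repeq} and evaluates each factor
separately. It solves an implicit equation for $\delta=\delta(n,N)$ to second
order. It then obtains $\PP(T_n=N)$ by Fourier inversion, splitting the range
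of integration and using the Poisson summation formula at complex arguments.
The asymptotics of $c_N$ is taken from Freiman and Granovsky \cite{FG} and
refined. In our proof one explicit $\delta$ serves for all $n$, the Fourier
analysis is replaced by \eqref{tele}, and $c_N$ cancels. Its asymptotics is
even a by-product: summing \eqref{repeq} over $n$ and using \eqref{norm}, we
get
\[
 c_N\sim\frac1N\sqrt{\frac{pm}{2\pi(p+1)}}\;e^{S+pm}.
\]

The later treatments known to us allow more general parameter functions, and
they too rest on the estimation of Fourier or Cauchy integrals. Erlihson and
Granovsky \cite{EG2} extend Khintchine's method to $a_k\sim qk^{p-1}$.
Maples, Nikeghbali and Zeindler \cite{MNZ} obtain a central limit theorem
from a saddle point expansion of the Laplace transform of $\nu_N$, under an
admissibility hypothesis on $\sum_ka_kz^k$. Panagiotou and Ramzews \cite{PR}
prove a local limit theorem for regularly varying $a_k$ by means of Hayman
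admissibility and bivariate coefficient asymptotics. To reach
Theorem~\ref{clt} along these lines one has to expand the integrand near the
saddle point, bound it on the rest of the circle, and then make the centering
explicit by an estimate such as Lemma~\ref{EM}. Of these steps, only the last
remains in the proof above.

Lemmas~\ref{rep} and \ref{EM} are standard, and the idea of Lemma~\ref{key}
has well-known relatives. Formula \eqref{tele} is a Stein identity in the
sense of the density approach; see Ley, Reinert and Swan \cite{LRS}. Writing
a density as the expectation of a weight times the indicator of a half-line
is a basic device of Malliavin calculus \cite[\S2.1]{Nua}, which Hu, Lu and
Nualart \cite{HLN} used to prove convergence of densities. Cacoullos,
Papadatos and Papathanasiou \cite{CPP} derived the local limit theorem for
densities of i.i.d.\ sums from a Stein-type covariance identity. For lattice
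variables, the passage from a central to a local limit theorem through a
separate smoothness estimate goes back to McDonald \cite{McD}; see also
Barbour, R\"ollin and Ross \cite{BRR}. Our contribution is the observation
that, for the measure \eqref{mu}, differencing $k\pi_k$ produces the exact
formula \eqref{keyeq}, after which no smoothness estimate is needed.

\medskip\noindent{\bf Example 1. Sets of lists.} Split $N$ labelled objects
into an unordered collection of nonempty ordered lists, giving each list the
weight $q$. Then $a_k=q$ and $p=1$. Here $b_k=1$ for all $k$, so that $R_n=0$
and the right side of \eqref{keyeq} is just a multiple of a truncated first
moment of $T_n$. The number of lists is asymptotically normal with mean
$\sqrt{qN}$ and variance $\sqrt{qN}/2$.

\medskip\noindent{\bf Example 2. Permutations with cycle weights.} Choose a
permutation of $N$ objects with probability proportional to the product of
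the weights of its cycles, where a cycle of length $k$ has weight $qk^p$. The
cycle counts have the law \eqref{mu} with $a_k=qk^p/k$. Hence
Theorems~\ref{llt} and \ref{clt} describe the number of cycles.

\end{document}
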